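\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sm}{\mathbf{Sm}/k}
\newcommand{\wZ}{\widetilde{Z}}
\newcommand{\oX}{\overline{X}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Quasi-finite supports and varying projections}
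\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a presheaf of spectra on smooth schemes over an infinite field, satisfying Nisnevich excision. A theorem of Ross says that for $X$ smooth and either affine or projective, the theory $E$ with quasi-finite supports in $X\times\A^q$ computes the $q$th term of Levine's homotopy coniveau tower. We give a short proof that treats the two cases together. It uses Chow's projection method, with a projection of $X$ that varies with the point of $\A^q$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Let $k$ be an infinite field, and let $E$ be a presheaf of spectra on the category $\Sm$ of smooth separated $k$-schemes of finite type. For a closed subset $Z$ of $M\in\Sm$, write $E^Z(M)$ for the homotopy fiber of $E(M)\to E(M\setminus Z)$. Fix $q\geq 0$ and $X\in \Sm$. The algebraic simplices $\Delta^n$ give two ways to form a theory with supports of codimension $q$.

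The first is the $q$th term of Levine's homotopy coniveau tower,
$$E^{(q)}(X)=\bigl|\,n\mapsto \hocolim_Z E^Z(\Delta^n\times X)\,\bigr|.$$
Here $Z$ runs over the closed subsets that meet $F\times X$ in codimension at least $q$ for every face $F$ of $\Delta^n$. The second, introduced for $K$-theory by Friedlander and Suslin \cite{FS}, is
$$E^{Q}(X)=\bigl|\,n\mapsto \hocolim_Z E^Z(\Delta^n\times X\times\A^q)\,\bigr|.$$
Here $Z$ runs over the closed subsets that are quasi-finite over $\Delta^n\times X$. (One may also require the components of $Z$ to be dominant; see Remark \ref{dominant}.) The second construction has the advantage of being functorial for arbitrary morphisms in $\Sm$.

Inclusion of supports gives a map $\iota_X:E^Q(X)\to E^{(q)}(X\times\A^q)$. By \cite[Thm.~3.3.5]{MLChow}, the pullback $E^{(q)}(M)\to E^{(q)}(M\times\A^1)$ is a weak equivalence for every $M\in\Sm$. The comparison map $\alpha_X:E^Q(X)\to E^{(q)}(X)$ is defined to be $\iota_X$ followed by the inverse of $E^{(q)}(X)\to E^{(q)}(X\times\A^q)$. Levine's theorem enters only in this definition: what we prove is that $\iota_X$ is a weak equivalence.

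\begin{theorem}[Ross \cite{Ross}; Corollary \ref{main} below]\label{thm}
Assume that $k$ is infinite and that $E$ satisfies Nisnevich excision. Then $\alpha_X:E^Q(X)\to E^{(q)}(X)$ is a weak equivalence for every $q\geq 0$ and every smooth equidimensional $k$-scheme $X$ that is affine or projective.
\end{theorem}

We do not assume that $E$ is homotopy invariant or bounded below. For quasi-fibrant $E$, Levine conjectured that the conclusion holds for all smooth $X$ \cite[Conj.~10.1]{ST}. Our argument also gives some further quasi-projective cases, including all of them when $q=1$ (Remark \ref{qproj}), but not the general conjecture.

There are earlier results for particular theories. For algebraic cycles, the comparison follows from Suslin's equidimensionality theorem \cite{Sus} and Friedlander--Voevodsky duality \cite{BCC}, at least under resolution of singularities. The duality rests on the moving lemma of Friedlander and Lawson \cite{FL}. For $K$-theory and $X=\spec k$, the comparison is \cite[Thm.~8.6]{FS}.

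Ross first treats affine space, using Suslin's moving lemma, and passes to affine $X$ by a finite projection $f:X\to\A^d$. He then extends Suslin's lemma to $\PP^d$ and projects again. With a fixed $f$, the residual part of $f^{-1}f(Z)$ in general has fibers as large as those of $Z$. His argument therefore needs a filtration with two indices and a further shrinking of supports. It also handles separately the supports pulled back from $\Delta^n\times\A^q$.

We let the projection depend on the point $a\in\A^q$, through a general polynomial map of high degree. The residual set then has strictly smaller fiber dimension over $\Delta^n\times X$, so that $q$ applications of one construction suffice. Affine and projective space need no separate treatment. Two lemmas support the argument. Lemma \ref{criterion} reduces the problem to moving a single cohomology class on a single simplex, so we never build compatible families of endomorphisms. Lemma \ref{general} is a dimension count that supplies all the general position we need.

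Several ingredients are borrowed. The projection method is Chow's (see \cite{Roberts}). The use of Nisnevich excision in place of the pushforward of cycles is due to Levine \cite{MLChow}, and filtering by fiber dimension is taken from \cite{Ross}. Moving the simplex by general polynomials in the affine coordinates is Suslin's idea, and Proposition \ref{simplex} is a form of his theorem. Kai \cite{Kai} has given another proof of that theorem for cycles, using subdivision. The principle behind Lemma \ref{general}, that a general choice of high degree serves a whole bounded family at once, appears in \cite{FL}, \cite{Sus} and \cite{Kai}. Our proof of it is the familiar incidence count with many points. None of these results is assumed below.

\section{Support conditions and cohomology theories}

\subsection{Support conditions}

From now on $X$ is smooth of pure dimension $d$, and $Y=X\times\A^q$. Schemes, morphisms and constructible sets are defined over $k$, but we describe them by their $\bar k$-points, and ``point'' means $\bar k$-point. For $Z\subset T\times X\times\A^q$ we write $Z_t\subset Y$ and $Z_{t,x}\subset\A^q$ for the fibers over $t\in T$ and $(t,x)\in T\times X$. We use coordinates $t_0,\dots,t_n$ on $\Delta^n$, with $\sum t_i=1$. A \emph{facet} is a face of codimension one.

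A \emph{support condition} $\cS$ assigns to each $n$ a family $\cS(\Delta^n)$ of closed subsets of $\Delta^n\times Y$. These families must be stable under finite unions, passage to closed subsets, and inverse image by the cosimplicial structure maps. We put
$$E^{\cS}=\bigl|\,n\mapsto \hocolim_{Z\in\cS(\Delta^n)}E^Z(\Delta^n\times Y)\,\bigr|.$$

Let $S^{(q)}(\Delta^n)$ consist of the closed $Z$ with
$$\dim \bigl(Z\cap(F\times Y)\bigr)\leq \dim F+d\quad\text{for every face } F \text{ of }\Delta^n.$$
For $0\leq e\leq q$ and any $T\in\Sm$, let $Q^e(T)$ consist of the closed $Z\subset T\times Y$ with
$$\dim Z_t\leq d\quad\text{and}\quad \dim Z_{t,x}\leq e\qquad\text{for all } t\in T,\ x\in X.$$
The families $Q^e(T)$ are stable under arbitrary base change in $T$. We obtain a chain of support conditions
\begin{equation}\label{chain}
Q^0\subset Q^1\subset\dots\subset Q^q\subset S^{(q)}.
\end{equation}
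For $e=0$ the second inequality implies the first, so $Q^0$ consists of the quasi-finite supports. Thus $\iota_X$ is the map $E^{Q^0}\to E^{S^{(q)}}$. We will show that each inclusion in \eqref{chain} induces a weak equivalence.

\subsection{Cohomology theories}

We assume throughout that $E$ satisfies \emph{Nisnevich excision}. This means that if $g:M'\to M$ is \'etale in $\Sm$, and $W\subset M$ is closed with $g^{-1}W\to W$ an isomorphism of reduced schemes, then $E^W(M)\to E^{g^{-1}W}(M')$ is a weak equivalence.

Fix an integer $j$. For a locally closed subset $C$ of $M\in\Sm$, put
$$H(C)=\pi_jE^C(U),$$
where $U\subset M$ is any open set in which $C$ is closed. By excision the choice of $U$ does not matter. A morphism $g$ to $M$, defined on an open subset of some $M'\in\Sm$, induces $g^*:H(C)\to H(g^{-1}C)$. Suppose $Z'\subset Z$ and $Z_1'\subset Z_1$ are closed in $M$, with $Z\subset Z_1$ and $Z'\subset Z_1'$. Restricting to $M\setminus Z_1'$ and enlarging the support gives a map $H(Z\setminus Z')\to H(Z_1\setminus Z_1')$. These maps commute with pullback.

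Let $\cS'\subset\cS$ be consecutive terms of \eqref{chain}; in particular $\cS'$ is one of the $Q^e$. Call a pair $(Z,Z')$ \emph{admissible} if $Z'\subset Z$, $Z\in\cS(\Delta^n)$ and $Z'\in\cS'(\Delta^n)$. The cofiber of $E^{\cS'}\to E^{\cS}$ is the realization of the simplicial spectrum $G_\bullet$ of levelwise cofibers. For $M=\Delta^n\times Y$, the fiber sequences $E^{Z'}(M)\to E^Z(M)\to E^{Z\setminus Z'}(M\setminus Z')$ show that
$$\pi_jG_n=\colim_{(Z,Z')\text{ admissible}}H(Z\setminus Z'),$$
a filtered colimit. We write $[\xi]$ for the image in $\pi_jG_n$ of $\xi\in H(Z\setminus Z')$.

\begin{definition}\label{move}
Let $(Z,Z')$ be admissible, and suppose $\xi\in H(Z\setminus Z')$ restricts to zero over every facet of $\Delta^n$. Let $s$ be the coordinate on $\A^1$. A \emph{move} of $\xi$ consists of closed subsets $\wZ'\subset\wZ$ of $\A^1\times\Delta^n\times Y$ and a class $h\in H(\wZ\setminus\wZ')$ such that:
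\begin{enumerate}
\item[(M1)] the part of $\wZ$ over $s\neq0$ belongs to $\cS'(\Gm\times\Delta^n)$;
\item[(M2)] the fibers $(\wZ_0,\wZ'_0)$ at $s=0$ form an admissible pair, and the restriction $h_0$ of $h$ satisfies $[h_0]=[\xi]$;
\item[(M3)] $h$ restricts to zero over $\A^1\times F$ for every facet $F$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{criterion}
Suppose that, for all $n$ and $j$, every $\xi$ as in Definition \ref{move} has a move. Then $E^{\cS'}\to E^{\cS}$ is a weak equivalence.
\end{lemma}

\begin{proof}
The skeletal filtration gives a spectral sequence $H_n(\pi_jG_\bullet)\Rightarrow\pi_{n+j}|G_\bullet|$. It converges without any boundedness hypothesis, since the filtration starts in degree $0$ and is exhaustive. So it suffices to show that each simplicial abelian group $\pi_jG_\bullet$ is acyclic.

By normalization, any homology class is represented by an element $[\xi]$, with $\xi\in H(Z\setminus Z')$, that is killed by all face maps. The restriction of $\xi$ to the $i$th facet then vanishes on passing to some larger admissible pair on that facet. Pull this pair back along a codegeneracy retracting $\Delta^n$ onto the facet, and add it to $(Z,Z')$. After doing so for each $i$, we may assume that $\xi$ itself restricts to zero over every facet. Choose a move $(\wZ,\wZ',h)$ of $\xi$.

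Consider a morphism $\psi=(\sigma,\theta):\Delta^m\to\A^1\times\Delta^n$ in which $\theta$ is a cosimplicial structure map. We claim that $(\psi^{-1}\wZ,\psi^{-1}\wZ')$ is admissible. All the conditions are upper bounds on dimensions, so they can be checked separately over $\sigma=0$ and over $\sigma\neq0$. Over $\sigma=0$ the pair agrees with $(\theta^{-1}\wZ_0,\theta^{-1}\wZ'_0)$, which is admissible by (M2). Over $\sigma\neq0$ both sets satisfy the inequalities defining $\cS'$ by (M1), and hence also those defining $\cS$. This proves the claim. So $[\psi^*h]\in\pi_jG_m$ is defined, compatibly with face maps.

Let $p_0,\dots,p_n$ be the vertices of $\Delta^n$. For $0\leq i\leq n$, let $\psi_i:\Delta^{n+1}\to\A^1\times\Delta^n$ be the affine map with vertices $(0,p_0),\dots,(0,p_i),(1,p_i),\dots,(1,p_n)$. By the usual prism formula, the boundary of $\sum_i(-1)^i[\psi_i^*h]$ is $[h_1]-[h_0]$ plus terms pulled back from $\A^1\times F$ for facets $F$. Those terms vanish by (M3). Also $[h_1]=0$, because $\wZ_1\in\cS'(\Delta^n)$ by (M1). Hence $[\xi]=[h_0]$ is a boundary.
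\end{proof}

\section{Moving supports along the simplices}

\subsection{General polynomial maps}

Let $V$ be an affine space over $k$. We say that a statement holds for \emph{general} $v:\A^q\to V$ if, for all large $\delta$, it holds on a dense open subset of the affine space of polynomial maps of degree at most $\delta$. As $k$ is infinite, finitely many such statements hold simultaneously for some $v$ defined over $k$.

\begin{lemma}\label{general}
Let $B$ and $M$ be nonempty $k$-schemes of finite type, and let $r\geq\dim M$. Let $\Gamma\subset B\times M\times\A^q\times V$ be constructible, with $\dim\Gamma_b\leq\dim V+r$ for all $b\in B$. Then for general $v:\A^q\to V$, the set
$$\Gamma_b(v)=\{(y,a)\in M\times\A^q:(b,y,a,v(a))\in\Gamma\}$$
has dimension at most $r$ for every $b\in B$.
\end{lemma}

\begin{proof}
Put $m=\dim B+1$, and let $\cP$ be the space of polynomial maps of degree at most $\delta$, where $\delta\geq m-1$. Let $I$ be the constructible set of tuples
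$$\bigl(v,\,b,\,(y_1,a_1),\dots,(y_m,a_m)\bigr)$$
with $v\in\cP$, $(y_i,a_i)\in\Gamma_b(v)$, and $a_1,\dots,a_m$ distinct. Recording $b$ and the triples $(y_i,a_i,v(a_i))$ maps $I$ to the $m$-fold fiber product of $\Gamma$ over $B$. This product has dimension at most $\dim B+m(\dim V+r)$. Polynomials of degree at most $m-1$ take arbitrary values at $m$ distinct points, so the nonempty fibers of the map have dimension $\dim\cP-m\dim V$. Hence $\dim I\leq\dim\cP+\dim B+mr$. For $v$ in a dense open subset of $\cP$ we therefore have
$$\dim I_v\leq\dim B+mr<m(r+1).$$

Suppose that, for such a $v$, some $\Gamma_b(v)$ contains an irreducible locally closed set $C$ of dimension at least $r+1$. Since $r\geq\dim M$, the projection $C\to\A^q$ is not constant. So the tuples with distinct $a_i$ form a dense open subset of $C^m$. They lie in $I_v$, which gives $\dim I_v\geq m(r+1)$, a contradiction.
\end{proof}

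\begin{remark}\label{dominant}
The introduction of \cite{Ross} asks quasi-finite supports to be dominant over components of $B=\Delta^n\times X$. For quasi-projective $X$ such supports are cofinal in $Q^0(\Delta^n)$, so they give the same spectrum. To see this, write $Z\in Q^0(\Delta^n)$ as the zero set of a vector $g=(g_1,\dots,g_l)$ of sections of a line bundle on $B\times\A^q$. Let $V$ be the space of $q\times l$ matrices. Apply Lemma \ref{general} with $M=\spec k$, $r=0$ and
$$\Gamma=\{(b,a,v):(b,a)\notin Z,\ v\,g(b,a)=0\}.$$
For general $v$, the closed set $\{v(a)g(b,a)=0\}$ contains $Z$ and is quasi-finite over $B$. It is locally defined by $q$ equations, so each of its components has dimension $\dim B$ and dominates a component of $B$.
\end{remark}

\subsection{Moving via endomorphisms of $\Delta^n$}

\begin{proposition}\label{simplex}
For any smooth equidimensional $X$, the map $E^{Q^q}\to E^{S^{(q)}}$ is a weak equivalence.
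\end{proposition}

\begin{proof}
Let $Z$, $Z'$ and $\xi$ be as in Definition \ref{move}. For $v\in V=\A^{n+1}$, define $\phi_v:\Delta^n\to\Delta^n$ by
$$\phi_v(t)_i=t_i\Bigl(1+v_i-\sum_l t_lv_l\Bigr).$$
Then $\phi_v$ maps each face into itself, and $\phi_0$ is the identity. If $F$ is the smallest face containing $t$, then $v\mapsto\phi_v(t)$ is an affine-linear surjection $V\to F$. Indeed, we reach $u\in F$ by taking $v_i=u_i/t_i$ whenever $t_i\neq0$.

Since $\dim(Z\cap(F\times Y))\leq\dim F+d$, it follows that for $s\neq0$ the set
$$\Gamma_{s,t}=\{(x,a,v):(\phi_{sv}(t),x,a)\in Z\}$$
has dimension at most $\dim V+d$. Apply Lemma \ref{general} with $B=\Gm\times\Delta^n$, $M=X$ and $r=d$, and choose a general $v:\A^q\to V$. Put
$$\Phi:\A^1\times\Delta^n\times Y\to\Delta^n\times Y,\qquad \Phi(s,t,x,a)=(\phi_{sv(a)}(t),x,a).$$
Then $(\Phi^{-1}Z,\Phi^{-1}Z',\Phi^*\xi)$ is a move of $\xi$. Condition (M1) is the conclusion of Lemma \ref{general}. Condition (M2) holds because $\Phi$ is the identity at $s=0$, and (M3) holds because $\Phi$ preserves each facet. Now apply Lemma \ref{criterion}.
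\end{proof}

\section{Moving supports on affine and projective varieties}

\subsection{A space of projections}

\begin{notation}\label{projections}
Let $X$ be affine or projective. We choose an embedding $X\subset\PP^N$ with closure $\oX$, a target $P$, and an affine space $\Lambda$ of $(d+1)$-tuples of forms on $\PP^N$, as follows.
\begin{enumerate}
\item[(a)] If $X$ is projective, take $P=\PP^d$, and let $\Lambda$ consist of all $(d+1)$-tuples of linear forms.
\item[(b)] If $X$ is affine, arrange that $X=\oX\cap\{z_0\neq0\}$ for a homogeneous coordinate $z_0$. Since $\dim(\oX\setminus X)<d$, there are linear forms $\ell_1,\dots,\ell_d$ with no common zero on $\oX\setminus X$. Take $P=\A^d\subset\PP^d$, the chart where the first coordinate is nonzero. Let $\Lambda$ consist of the tuples
$$(z_0^2,\ \ell_1^2+z_0u_1,\ \dots,\ \ell_d^2+z_0u_d)$$
with $u_1,\dots,u_d$ arbitrary linear forms.
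\end{enumerate}
For $\lambda\in\Lambda$ and $x\in X$, the vector $\lambda(x)$ is defined up to a nonzero scalar. On the open set where $\lambda(x)\neq0$, it defines a morphism to $P$. We say that $\lambda$ is \emph{\'etale at $x$} if this morphism is defined and \'etale at $x$.

We represent points of $P$ by nonzero vectors, and write $u\parallel u'$ if $u$ and $u'$ are linearly dependent. This is a closed condition. Note that it holds whenever one of the two vectors is zero.
\end{notation}

\begin{lemma}\label{properties}
\begin{enumerate}
\item For $x\neq x'$ in $X$, the condition $\lambda(x)\parallel\lambda(x')$ has codimension $d$ in $\Lambda$. For arbitrary $x,x'\in X$, the condition $\mu(x)\parallel\lambda(x')$ on $(\lambda,\mu)$ has codimension $d$ in $\Lambda^2$.
\item For each $x\in X$, the $\lambda$ that are not \'etale at $x$ form a proper closed subset of $\Lambda$.
\item The projections forgetting $x'$ are proper on the sets
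\begin{gather*}
\{(p,\lambda,x')\in P\times\Lambda\times X:p\parallel\lambda(x')\},\\
\{(\mu,x,\lambda,x')\in\Lambda\times X\times\Lambda\times X:\mu(x)\parallel\lambda(x')\}.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
Linear forms take independent values at two distinct points. So in both parts of (1), evaluation is an affine-linear surjection onto the pairs of vectors in $\A^{d+1}$ in case (a), or in $\{1\}\times\A^d$ in case (b). In either case the dependent pairs have codimension $d$.

Linear forms also realize all $1$-jets at $x$, so some $\lambda$ is \'etale at $x$. Being \'etale at $x$ is an open condition, which gives (2).

Part (3) is clear in case (a). In case (b), for $x'\in\oX\setminus X$ the vector $\lambda(x')$ is nonzero with first coordinate zero, whereas $p$ and $\mu(x)$ have nonzero first coordinate. So the two sets do not change if we let $x'$ range over $\oX$, which is proper.
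\end{proof}

\subsection{Lowering the fiber dimension}

\begin{proposition}\label{lower}
Let $X$ be smooth, equidimensional, and affine or projective. For $1\leq e\leq q$, the map $E^{Q^{e-1}}\to E^{Q^e}$ is a weak equivalence.
\end{proposition}

\begin{proof}
Put $T=\Delta^n$. Let $Z\in Q^e(T)$, $Z'\in Q^{e-1}(T)$ and $\xi\in H(Z\setminus Z')$ be as in Definition \ref{move}. By Lemma \ref{criterion} it suffices to construct a move of $\xi$. We write
$$Z(t,a)=\{x'\in X:(t,x',a)\in Z\},$$
and similarly for $Z'$.

\smallskip
\textit{Step 1. Choose the projections.} Given a polynomial map $a\mapsto(\lambda_a,\mu_a)$ from $\A^q$ to $V=\Lambda^2$, put $\lambda_{s,a}=(1-s)\lambda_a+s\mu_a\in\Lambda$. Define
\begin{align*}
\wZ&=\{(s,t,x,a):\lambda_{s,a}(x)\parallel\lambda_a(x')\text{ for some }x'\in Z(t,a)\},\\
D&=\{(t,x,a):\lambda_a(x)\parallel\lambda_a(x')\text{ for some }x'\in Z(t,a)\text{ with }x'\neq x\},\\
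R&=\{(t,x,a)\in Z:\lambda_a\text{ is not \'etale at }x\}.
\end{align*}
We claim that for a general polynomial map, and for all $t$ and $x$,
\begin{equation}\label{bounds}
\wZ_{s,t,x}\text{ is finite for }s\neq0,\qquad D_{t,x}\text{ is finite},\qquad \dim R_{t,x}\leq e-1.
\end{equation}

For each of the three sets, let $\Gamma$ be the constructible set defined by the same condition, with $(\lambda_a,\mu_a)$ replaced by a free variable $(\lambda,\mu)\in V$. We apply Lemma \ref{general} with $M=\spec k$. The base $B$ is $\Gm\times T\times X$ for $\wZ$, and $T\times X$ for $D$ and $R$.

For $\wZ$ and $D$, the pair $(x',a)$ ranges in $Z_t$, which has dimension at most $d$. By Lemma \ref{properties}(1), each such pair imposes a condition of codimension $d$ on $V$. (For $\wZ$, note that $(\lambda,\mu)\mapsto(\lambda,(1-s)\lambda+s\mu)$ is an automorphism of $V$ when $s\neq0$.) So $\dim\Gamma_b\leq\dim V$, and we may take $r=0$.

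For $R$, the point $a$ ranges in $Z_{t,x}$, and $\lambda$ ranges in a proper closed subset of $\Lambda$ by Lemma \ref{properties}(2). So $\dim\Gamma_b\leq\dim V+e-1$, and we may take $r=e-1$. This proves the claim. Fix a polynomial map, defined over $k$, for which \eqref{bounds} holds.

\smallskip
\textit{Step 2. The residual set.} We show that $Z^+=D\cup R$ belongs to $Q^{e-1}(T)$. By \eqref{bounds} we have $\dim Z^+_{t,x}\leq e-1$. We also have $\dim Z_t^+\leq d$, because $D_t$ has finite fibers over $X$ and $R\subset Z$. It remains to see that $Z^+$ is closed.

Consider the morphism
$$f(t,x,a)=(t,\lambda_a(x),a)\in T\times P\times\A^q,$$
defined where $\lambda_a(x)\neq0$. It is \'etale at $(t,x,a)$ exactly when $\lambda_a$ is \'etale at $x$. By Lemma \ref{properties}(3), the set
$$C=\{(t,x,a,x'):x'\in Z(t,a),\ \lambda_a(x)\parallel\lambda_a(x')\}$$
is proper over $T\times Y$. Let $C_0\subset C$ be the subset where $x'=x$ and $\lambda_a$ is \'etale at $x$. It is open in $C$, since the diagonal of an \'etale morphism is an open immersion. The image of $C\setminus C_0$ in $T\times Y$ is $Z^+$, which is therefore closed.

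Replace $Z'$ by $Z'\cup(Z\cap Z^+)$, and $\xi$ by its image. This changes neither $[\xi]$ nor the vanishing over the facets. So we may assume that $Z\cap Z^+\subset Z'$.

\smallskip
\textit{Step 3. Descend the class by excision.} Put
$$W=\{(t,p,a)\in T\times P\times\A^q:p\parallel\lambda_a(x')\text{ for some }x'\in Z(t,a)\},$$
and define $W'\subset W$ in the same way from $Z'$. Both sets are closed by Lemma \ref{properties}(3). Let $U$ be the open set of points of $(T\times Y)\setminus Z^+$ at which $f$ is defined and \'etale. It contains $Z\setminus Z'$, because $Z\cap Z^+\subset Z'$ and $R\subset Z^+$.

Let $(t,x,a)\in U$. Since this point is not in $D$, no $x'\in Z(t,a)$ other than $x$ satisfies $\lambda_a(x)\parallel\lambda_a(x')$. It follows that $f$ is injective on $Z\setminus Z'$, and that
$$U\cap f^{-1}W=U\cap Z,\qquad U\cap f^{-1}W'=U\cap Z'.$$
Now let $(t,p,a)\in W\setminus W'$, and choose $x'\in Z(t,a)$ with $p\parallel\lambda_a(x')$. Then $(t,x',a)$ lies in $Z\setminus Z'\subset U$, so $\lambda_a(x')\neq0$ and $f(t,x',a)=(t,p,a)$.

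We have shown that $f$ restricts to an \'etale morphism
$$U\setminus Z'\longrightarrow(T\times P\times\A^q)\setminus W'$$
under which the inverse image of $W\setminus W'$ is $Z\setminus Z'$. The induced map $Z\setminus Z'\to W\setminus W'$ is \'etale and bijective on $\bar k$-points, hence an isomorphism. Nisnevich excision gives
$$(f|_U)^*:H(W\setminus W')\xrightarrow{\ \sim\ }H(Z\setminus Z'),$$
and likewise after base change to any facet of $T$. Let $\eta\in H(W\setminus W')$ be the class with $(f|_U)^*\eta=\xi$. Then $\eta$ restricts to zero over every facet.

\smallskip
\textit{Step 4. Construct the move.} On the open set $O\subset\A^1\times T\times Y$ where $\lambda_{s,a}(x)\neq0$, define
$$\Phi(s,t,x,a)=(t,\lambda_{s,a}(x),a)\in T\times P\times\A^q.$$
Let $\wZ'\subset\wZ$ be the union of $\wZ\setminus O$ and the set
$$\{(s,t,x,a):\lambda_{s,a}(x)\parallel\lambda_a(x')\text{ for some }x'\in Z'(t,a)\}.$$
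By Lemma \ref{properties}(3), $\wZ$ and $\wZ'$ are closed. By construction $\Phi^{-1}(W\setminus W')=\wZ\setminus\wZ'$, so we obtain a class $h=\Phi^*\eta\in H(\wZ\setminus\wZ')$.

Condition (M1) follows from \eqref{bounds}. Condition (M3) holds because $\Phi$ is a morphism over $T$ and $\eta$ vanishes over the facets. For (M2), we have
$$\wZ_0=Z\cup Z^+,\qquad \wZ'_0\subset Z'\cup Z^+.$$
The equality comes from distinguishing the cases $x'=x$ and $x'\neq x$. So does the inclusion, once we note that a point of $Z$ with $\lambda_a(x)=0$ lies in $R$. By Step 2, the pair $(\wZ_0,\wZ_0')$ is admissible.

Finally, enlarge both $(\wZ_0,\wZ'_0)$ and $(Z,Z')$ to the admissible pair $(Z\cup Z^+,Z'\cup Z^+)$, whose difference is $Z\setminus Z'$. The class $\xi$ is unchanged. Since $\Phi$ equals $f$ at $s=0$, the class $h_0$ becomes $(f|_U)^*\eta=\xi$. Hence $[h_0]=[\xi]$, and $(\wZ,\wZ',h)$ is a move of $\xi$.
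\end{proof}

\begin{corollary}\label{main}
Theorem \ref{thm} holds.
\end{corollary}

\begin{proof}
By Propositions \ref{simplex} and \ref{lower}, every inclusion in \eqref{chain} induces a weak equivalence. So $\iota_X$ is a weak equivalence, and therefore so is $\alpha_X$.
\end{proof}

\begin{remark}\label{qproj}
The theorem also holds for any smooth locally closed $X\subset\PP^N$ of pure dimension $d$ with $\dim(\oX\setminus X)\leq d-q$. For $q=1$ this covers every smooth equidimensional quasi-projective scheme.

To see this, take $P$ and $\Lambda$ as in Notation \ref{projections}(a). Lemma \ref{properties} then holds with $x'$ ranging over $\oX$. In the proof of Proposition \ref{lower}, add all of $\oX\setminus X$ to each of the sets $Z(t,a)$ and $Z'(t,a)$. This amounts to adding $\partial=T\times(\oX\setminus X)\times\A^q$ to $Z$ and $Z'$ wherever they constrain $x'$. The sets $Z\cup\partial$ and $Z'\cup\partial$ are closed in $T\times\oX\times\A^q$, and their difference is still $Z\setminus Z'$. Their fibers over $T$ have dimension at most $d$, by the hypothesis on $\oX\setminus X$. These are the only properties that Steps 1--4 require of the range of $x'$.

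For a general quasi-projective $X$, the closure of $Z$ in $T\times\oX\times\A^q$ may have fibers of dimension greater than $d$ over $T$, and the count in Step 1 fails. This is the difficulty with closures described at the end of \cite{Ross}, and we do not resolve it.
\end{remark}

\end{document}
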